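\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\textbf{\Large Exact Cusped Wilson Loop Surfaces\\ in the IR Dimensional Regularization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the Nambu-Goto equations in the dimensionally regularized background, where the conformal images of the one-cusp surface are no longer solutions. Two families of two-cusp surfaces are obtained in closed form for all $\ep>-1$. For every lightlike quadrilateral with spacelike diagonals, and more generally for lightlike $n$-gons in an $AdS_3$ subspace, we prove that an exact solution exists for small $\ep$ and is given by a convergent power series. Its action has a convergent Laurent expansion, which we evaluate two orders beyond the finite part. The Regge limit of the four-cusp solution gives the strong coupling gluon Regge trajectory in closed form to all orders in $\ep$.
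\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{Mal} turns many strong coupling questions in the $\mathcal{N}=4$ super Yang-Mills theory into problems about classical strings. A Wilson loop is computed by an extremal surface \cite{RYM}, and Alday and Maldacena have shown that a planar gluon amplitude is computed by a surface ending on a lightlike polygon in the T-dual coordinates \cite{AM}. Their 4-cusp surface is a conformal image of the 1-cusp surface of \cite{MK}. Ryang has constructed further images with two and four cusps, checked the Nambu-Goto equations for them, and evaluated the IR regularized action on the 4-cusp ones \cite{Ry}. Surfaces with more cusps in $AdS_3$ have been studied in \cite{AM2} and classified in \cite{Ta}.

In $d=4-2\ep$ dimensions the background and the action are \cite{AM}
\begin{equation}
ds^2=\sqrt{\la_dc_d}\,\frac{dy_\mu dy^\mu+dr^2}{r^{2+\ep}},\qquad
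-iS=\frac{\sqrt{\la_dc_d}}{2\pi}\,\A,\qquad \A=\int r^{-\ep}dA,
\label{met}\end{equation}
where $dA$ is the area element in $AdS_5$ of unit radius, $c_d=2^{4\ep}\pi^{3\ep}\Gamma(2+\ep)$ and $\la_d=\la\mu^{2\ep}(4\pi e^{-\gamma})^{-\ep}$. For $\ep\ne0$ the special conformal symmetry is broken and none of the above surfaces solves the string equations. We write $\A_0$ for the integral in (\ref{met}) taken over the $\ep=0$ surface. For a quadrilateral with $-(2\pi)^2s=8a^2/(1-b)^2$ and $-(2\pi)^2t=8a^2/(1+b)^2$ it is \cite{AM,Ry}
\begin{equation}
\A_0=a^{-\ep}\,\frac{\pi\Gamma(-\frac{\ep}{2})^2}{\Gamma(\frac{1-\ep}{2})^2}\;
{}_2F_1\Big(\frac12,-\frac{\ep}{2};\frac{1-\ep}{2};b^2\Big).
\label{naive}\end{equation}

The exact 1-cusp solution $r^2=(2+\ep)(y_0^2-y_1^2)$ has been found in \cite{AM} and used to extract the IR poles of the $n$-gluon amplitude \cite{EB}. For four cusps Alday and Maldacena have corrected the surface near the cusps and argued that this suffices to give $\A=\A_0+\frac12+O(\ep)$. On such an approximate surface the Nambu-Goto and sigma-model actions give different finite constants \cite{Po}, and difficulties with the regularization appear at one string loop \cite{KRT}. The gluon Regge trajectory has been read off from the amplitude through order $\ep^0$ \cite{DKS,NS}. To our knowledge no solution with more than one cusp has been constructed at $\ep\neq0$, and no term of positive order in $\ep$ is known for the true classical action of a closed polygon.

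We will first give two closed-form 2-cusp solutions at finite $\ep$. We will then construct the exact $n$-cusp solutions for small $\ep$ and prove that their action is
\begin{equation}
\A=F_c\,\A_0+\frac n8(2\zeta_2-1)\,\ep+\Big[\frac n{16}(1-4\zeta_2+2\zeta_3)+W\Big]\ep^2+O(\ep^3),
\label{main}\end{equation}
where $\zeta_j=\zeta(j)$,
\begin{equation}
F_c=\frac{(1+\ep)^{(1+\ep)/2}}{(1+\ep/2)^{1+\ep/2}}=1+\frac{\ep^2}{8}-\frac{\ep^3}{16}+\cdots,
\label{Fc}\end{equation}
and $W$ is the finite quantity (\ref{W}), determined by two linear equations on the $\ep=0$ surface. Finally we will derive the Regge trajectory (\ref{traj}), which is exact in $\ep$.

\section{2-cusp Wilson loop solutions at finite $\ep$}

We put $m=1+\ep>0$ and define an even function $p(x)$ by
\begin{equation}
p(0)=1,\qquad p'^2=p^{-2m}-1,\qquad p''=-m\,p^{-2m-1}.
\label{prof}\end{equation}
It is positive for $|x|<X$ and vanishes at $x=\pm X$, where
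\begin{equation}
X=\int_0^1\frac{p^m\,dp}{\sqrt{1-p^{2m}}}
=\sqrt{\pi}\;\frac{\Gamma\big(\frac{2+\ep}{2+2\ep}\big)}{\Gamma\big(\frac{1}{2+2\ep}\big)}.
\end{equation}
At $\ep=0$ we have $p=\sqrt{1-x^2}$.

Let $y_0\pm y_1=\tau e^{\pm w}$ and $y_3=0$. For any $\rho>0$ the first solution is
\begin{equation}
\tau=\frac{\rho}{\sqrt m}\;p\Big(\frac{y_2}{\rho}\Big),\qquad r=\sqrt{2+\ep}\;\tau .
\label{par}\end{equation}
It ends on two parallel lightlike wedges whose cusps are separated by $L=2\rho X$. At $\ep=0$, $\rho=1$ it reduces to the surface $y_0^2-y_1^2=1-y_2^2$, $r^2=2-2y_2^2$ of \cite{KRT,Ry}.

To verify (\ref{par}) we note that a boost invariant surface is extremal precisely when its generating curve is a geodesic of
\begin{equation}
\Phi^2(dr^2-d\tau^2+dy_2^2),\qquad \Phi=\tau\,r^{-2-\ep}.
\end{equation}
The plane $r=c\tau$ has the normal $\pa_r+c\,\pa_\tau$, and on it $(\pa_r+c\,\pa_\tau)\log\Phi=(c^2-2-\ep)/r$. It is therefore totally geodesic for $c^2=2+\ep$. With $z=\sqrt m\,\tau$ the line element of this plane is
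\begin{equation}
c^{-2-\ep}m^{m/2}\,z^{-m}\sqrt{dz^2+dy_2^2}.
\label{plane}\end{equation}
This is the type of geodesic problem met for the quark potential in D$p$-brane backgrounds \cite{BISY}. The momentum along $y_2$ is conserved, so the geodesics are the lines of constant $y_2$ and the translates of $z=\rho\,p(y_2/\rho)$. This proves (\ref{par}).

For $-1<\ep<0$ the action per unit rapidity $w$ is finite. We have $(pp')'=-\ep\,p^{-2m}-1$, and $pp'$ vanishes at $\pm X$, so that $\int p^{-2m}dx=-2X/\ep$. The length of the geodesic is then
\begin{equation}
\Lambda=c^{-2-\ep}m^{m/2}\rho^{-\ep}\int_{-X}^X p^{-2m}dx
=-\frac{F_c}{\ep}\,X^{1+\ep}\Big(\frac{\sqrt2}{L}\Big)^{\ep}.
\label{Lam}\end{equation}

The second solution lies in $y_2=y_3=0$. With $y_\pm=y_1\pm y_0$ it is
\begin{equation}
y_-=-r^2\,\frac{d}{dy_+}\log p\Big(\frac{y_+}{\rho}\Big),\qquad |y_+|<\rho X .
\label{zig}\end{equation}
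It ends on a zigzag made of a finite lightlike segment and two lightlike half lines. At $\ep=0$, $\rho=1$ it becomes the surface $r^2=y_0^2-y_1^2-(y_0-y_1)/(y_0+y_1)$ of \cite{Ry}.

In the static gauge $(y_+,r)$ the Lagrangian is $r^{-2-\ep}[\pa_+y_--\frac14(\pa_ry_-)^2]^{1/2}$. For $y_-=r^2f(y_+)$ the bracket equals $r^2D$ with $D=f'-f^2$, and the string equation reduces to
\begin{equation}
D'=2(2+\ep)fD .
\end{equation}
Setting $f=-P'/P$ we get $D=-P''/P$, and the equation integrates to $P''=-CP^{-2m-1}$. The surface is spacelike for $C>0$. This proves (\ref{zig}). It also shows that, up to a translation, (\ref{zig}) is the only spacelike solution of this form for which $P$ vanishes at both ends of its interval.

\section{Deformation of the $n$-cusp Wilson loop solutions}

We use the embedding coordinates $Z\in\mathbb{R}^{2,4}$, $Z\cdot Z=-1$, in which $1/r=\ell(Z)$ is the scalar product of $Z$ with a null vector. A conformal transformation of a surface can be traded for a change of $\ell$.

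Let $Y(u)$ be a complete spacelike extremal surface $\Sigma$ in an $AdS_3$ subspace, with induced metric $g_{ij}$ and unit timelike normal $N$. Then
\begin{equation}
\nabla_i\nabla_jY=g_{ij}Y+K_{ij}N,\qquad \pa_iN=K_i{}^j\pa_jY,
\label{gw}\end{equation}
where $K$ has the eigenvalues $\pm k$. We choose orthonormal vectors $E,E'$ orthogonal to the $AdS_3$ subspace with $\ell(E')=0$, and define
\begin{equation}
\ell_0=\ell(Y),\qquad \nu=\frac{\ell(N)}{\ell_0},\qquad \eta=\frac{\ell(E)}{\ell_0},\qquad \kappa=\nabla\log\ell_0 .
\end{equation}
We call $(g,K,\nu,\eta,\kappa)$ the data of the surface. Since $\ell$ is null, $|\kappa|^2-\nu^2+\eta^2=1$. From (\ref{gw}) we have
\begin{equation}
\nabla\nu=K\kappa-\nu\kappa,\qquad \nabla\eta=-\eta\kappa,\qquad \nabla\kappa=g+\nu K-\kappa\otimes\kappa,
\label{der}\end{equation}
so that estimates on $\nu,\eta,\kappa$ extend to their derivatives.

We consider two classes of surfaces. The first consists of conformal images of the 1-cusp surface,
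\begin{equation}
Y=\sum_{\si}e^{\si\cdot u}P_\si,\qquad N=\pa_1\pa_2Y,\qquad \ell_0=\sum_\si z_\si e^{\si\cdot u},\qquad z_\si=\ell(P_\si)\ge0,
\label{flat}\end{equation}
where $\si=(\pm1,\pm1)$, $P_\si\cdot P_{-\si}=-1/4$ and all other products vanish. Here $g_{ij}=\delta_{ij}$, $K_{12}=1$ and $K_{11}=K_{22}=0$. For all $z_\si$, not all zero, we have $|\nu|\le1$, $|\kappa_i|\le 1$ and $|\eta|\le\sqrt2$.

The cusp $P_\si$ is at finite $y$ when $z_\si>0$. Two opposite nonzero $z_\si$ give the $\ep=0$ form of (\ref{par}), and two adjacent ones give that of (\ref{zig}). When all four are positive, a shift of $u$ leads to
\begin{equation}
\ell_0=A\cosh(u_1+u_2)+B\cosh(u_1-u_2),\qquad \ell(E)^2=2(A^2+B^2).
\label{AB}\end{equation}
The diagonals have the lengths $\sqrt2/A=2\pi\sqrt{-t}$ and $\sqrt2/B=2\pi\sqrt{-s}$. This covers every quadrilateral with $s,t<0$, including the square, the rhombus and the trapezium of \cite{Ry}.

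The second class consists of the $n$-cusp surfaces, for which we use the following results of \cite{Ta}. An achronal lightlike polygon with $n\geq4$ vertices in the boundary of $AdS_3$ bounds a complete spacelike extremal surface. The surface is conformal to $\mathbb{C}$ and lies in the convex hull of the polygon. Its second fundamental form is the real part of a polynomial quadratic differential of degree $n/2-2$. The ratio of $g$ to the suitably normalized flat metric of this differential tends to 1 exponentially in the distance from the zeros.

In the natural coordinates of the differential, the complement of a compact set is thus covered by $n$ sectors $u_1>R$, $|u_2|<2u_1$. Neighboring sectors are related by a Euclidean isometry that exchanges the two axes. In each sector $g$ and $K$ differ from their values for (\ref{flat}) by $O(e^{-cu_1})$ for some $c>0$, and by elliptic estimates so do their derivatives. We assume that the polygon lies at finite $y$. Then $\ell>0$ on it, and hence $\ell_0>0$ on $\Sigma$. For $n=4$ we recover (\ref{AB}).

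We need the behavior of the data in a sector, which we obtain by comparing frames as in \cite{AM2,DW,Ta}. Below $\delta$ denotes a sufficiently small positive constant. By (\ref{gw}) the four vectors
\begin{equation}
V_\si=\tfrac14(Y+\si_1\pa_1Y+\si_2\pa_2Y+\si_1\si_2N)
\end{equation}
obey a linear system $\pa_iV_\si=\si_iV_\si+\sum_{\si'}O(e^{-cu_1})V_{\si'}$. On the line $u_2=0$ the vectors $e^{-u_1}V_{(+,\pm)}$ therefore converge exponentially to limits $Q_\pm$, and $e^{-u_1}V_{(-,\pm)}$ converge exponentially to zero. By Levinson's theorem \cite{Ea} the system on this line has a fundamental matrix $(1+o(1))\,\mathrm{diag}(e^{\si_1u_1})$. Since the $V_\si$ form a basis, $Q_+$ and $Q_-$ are linearly independent. Integration in $u_2$ with Gronwall's inequality gives
\begin{equation}
V_{(+,\pm)}=e^{u_1\pm u_2}Q_\pm+O(e^{(1-\delta)u_1+|u_2|}),\qquad
V_{(-,\pm)}=O(e^{(1-\delta)u_1+|u_2|}).
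\label{Vas}\end{equation}
The $Q_\pm$ represent the limits of $Y=\sum V_\si$ along $u_2=\pm u_1$. They belong to the polygon, so $\ell(Q_\pm)>0$. After a shift of $u$ we get
\begin{equation}
\frac{\ell_0}{e^{u_1}\cosh u_2}\to1,\qquad \nu\to\tanh u_2,\qquad \eta\to0,\qquad \kappa\to(1,\tanh u_2),
\label{das}\end{equation}
with errors $O(\ell_0^{-\delta})$. In particular the data and their derivatives are bounded in both classes.

We now look for a solution of the regularized equations in the form
\begin{equation}
Z=\cosh\psi\,(\cos\phi\;Y+\sin\phi\;N)+\sinh\psi\;E,\qquad q=(\phi(u),\psi(u)).
\label{ans}\end{equation}
We will prove the following statement. \emph{For every surface in the two classes there is an $\ep_0>0$ such that, for real $|\ep|<\ep_0$, the string equations of (\ref{met}) have a spacelike solution (\ref{ans}). It is unique among those with small $C^{2,\al}$ norm of $q$. The function $q$ vanishes at $\ep=0$ and is holomorphic in $|\ep|<\ep_0$ with values in $C^{2,\al}$. For a polygon the solution ends on the same polygon, and for $n=4$ the radius $\ep_0$ is independent of $s$ and $t$.} Here $0<\al<1$, and the H\"older norms are uniform over the whole of $\Sigma$.

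On (\ref{ans}) we have $1/r=\ell_0\Theta$, and the metric induced from $AdS_5$ is $G_{ij}$, where
\begin{align}
\Theta&=\cosh\psi\,(\cos\phi+\nu\sin\phi)+\eta\sinh\psi,\nonumber\\
G_{ij}&=\cosh^2\psi\,\big[(\cos\phi+K\sin\phi)^2_{ij}-\pa_i\phi\,\pa_j\phi\big]+\pa_i\psi\,\pa_j\psi .
\end{align}
With $dA_0$ the area element of $\Sigma$, the action is
\begin{equation}
\A=\int_\Sigma\ell_0^{\,\ep}\,F\,dA_0,\qquad F=\Theta^\ep J,\qquad J=\sqrt{\det G/\det g}.
\label{act}\end{equation}
Expanding in $q$ we find
\begin{align}
\log\Theta&=\nu\phi+\eta\psi+\tfrac12(\psi^2-\phi^2)-\tfrac12(\nu\phi+\eta\psi)^2+O(q^3),\nonumber\\
J&=1-\tfrac12|\nabla\phi|^2-(1+k^2)\phi^2+\tfrac12|\nabla\psi|^2+\psi^2\nonumber\\
&\qquad+\phi\,K^{ij}(\pa_i\phi\,\pa_j\phi-\pa_i\psi\,\pa_j\psi)+O(q^4).
\label{exp}\end{align}
The Euler-Lagrange equations are
\begin{equation}
\E(\ep,q)\equiv\frac{\pa F}{\pa q}-(\nabla_i+\ep\kappa_i)\frac{\pa F}{\pa(\pa_iq)}=0 .
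\label{EL}\end{equation}
They are the full string equations. Indeed, for small $q$ the variables $(u,\phi,\psi)$ are local coordinates on the subspace $Z\cdot E'=0$, and this subspace is the fixed set of a reflection isometry of (\ref{met}).

The unbounded factor $\ell_0^{\,\ep}$ enters (\ref{EL}) only through the bounded vector $\kappa$. Hence $\E$ is a holomorphic map from a neighborhood of the origin in $\mathbb{C}\times C^{2,\al}$ to $C^{0,\al}$, with
\begin{equation}
\E(\ep,0)=\ep\,(\nu,\eta),\qquad \|D_q\E-\Lo\|\le C(|\ep|+\|q\|),
\label{est}\end{equation}
where
\begin{equation}
\Lo\,q=\big((\nabla^2-2-2k^2)\phi,\;(-\nabla^2+2)\psi\big).
\end{equation}
For $k=1$ the squared masses are 4 and 2, as in \cite{KRT}.

Up to a sign, each component of $\Lo$ has the form $-\nabla^2+M$ with $M\ge2$. We solve $(-\nabla^2+M)f=h$ with zero boundary values on an exhaustion of $\Sigma$. The maximum principle gives $|f|\le\frac12\sup|h|$, and the interior Schauder estimates \cite{GT} give a limit with $\|f\|_{2,\al}\le C\|h\|_{0,\al}$. Omori's maximum principle shows that the bounded solution is unique. Thus $\Lo$ has a bounded inverse.

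By (\ref{est}) the map $q\mapsto q-\Lo^{-1}\E(\ep,q)$ is a contraction of a small ball when $|\ep|<\ep_0$. Its iterates starting from $q=0$ are holomorphic in $\ep$, real for real $\ep$, and converge uniformly to the unique solution in the ball. This solution has $\|q\|\le C|\ep|$, so $G$ is positive definite for real $\ep$, and it is smooth by elliptic regularity. In the first class all constants are independent of $z_\si$.

It remains to identify the boundary. We can write
\[
Z=\cosh\psi\sum_\si(\cos\phi+\si_1\si_2\sin\phi)V_\si+\sinh\psi\;E,
\]
and the coefficients in the sum are close to 1. By (\ref{Vas}), in each sector $Z/\ell(Z)$ approaches the segment joining $Q_\pm/\ell(Q_\pm)$ and sweeps it out as $u_2$ varies. The same holds for $Y/\ell_0$, so the two surfaces have the same boundary. This proves the statement.

To evaluate the action we also need the asymptotic form of $q$. Let $q$ and $\tilde q$ lie in the small ball, and let $\Omega>0$ be a weight for which $|\nabla^j\Omega|/\Omega$ is sufficiently small for $j=1,2,3$. Then
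\begin{equation}
\|(q-\tilde q)/\Omega\|_{2,\al}\le C\,\|(\E(\ep,q)-\E(\ep,\tilde q))/\Omega\|_{0,\al}.
\label{cmp}\end{equation}
To see this, note that $\E(\ep,q)-\E(\ep,\tilde q)$ is obtained from $q-\tilde q$ by a linear differential operator close to $\Lo$. This operator remains close to $\Lo$ after conjugation by $\Omega+\theta$, uniformly in the constant $\theta>0$. We apply its inverse and let $\theta\to0$.

The cusp data $\nu=\pm1$, $\eta=0$, $\kappa=(1,\pm1)$ belong to the first class. For them (\ref{EL}) is solved by $\psi=0$ and a constant $\phi$ that extremizes $(1\pm\sin2\phi)^{\ep/2}\cos2\phi$. This gives
\begin{equation}
\phi=\pm\phi_c,\qquad \sin2\phi_c=\frac{\ep}{2+\ep},
\end{equation}
and $F$ takes the value $F_c$ of (\ref{Fc}).

The edge data, which are the limits in (\ref{das}), also belong to the first class. By uniqueness their solution has the form $q_e=(\phi_e(u_2),0)$. Applying (\ref{cmp}) with $\Omega=e^{\mp\delta u_2}$ and $\tilde q=(\pm\phi_c,0)$ we find $\phi_e=\pm\phi_c+O(e^{-\delta|u_2|})$ as $u_2\to\pm\infty$.

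For an $n$-cusp surface we patch together the $n$ copies of $q_e$ by a partition of unity, and cut off the result on a compact set. On each overlap both copies are within $O(\ell_0^{-\delta})$ of the same constant. By (\ref{das}) the resulting $\tilde q$ obeys $\E(\ep,\tilde q)=O(\ell_0^{-\delta})$. Then (\ref{cmp}) with $\Omega=\ell_0^{-\delta}$ gives
\begin{equation}
q=q_e(u_2)+O(\ell_0^{-\delta})
\label{qas}\end{equation}
in each sector, together with two derivatives and uniformly in $\ep$.

The edge solution is the one found in section 2. In adapted Poincare coordinates, (\ref{ans}) for $q_e$ reads
\[
\frac{1\pm y_+}{r}=(\cos\phi_e\pm\sin\phi_e)e^{u_1\pm u_2},\qquad
r+\frac{(y_+\mp1)y_-}{r}=(\cos\phi_e\pm\sin\phi_e)e^{-u_1\mp u_2}.
\]
So $y_+$ increases from $-1$ to $1$ with $u_2$, and $y_-=r^2f(y_+)$ with $f=(y_+-\sin2\phi_e)/(1-y_+^2)$. Since $P=\exp(-\int f)$ vanishes at both ends, this is (\ref{zig}) with $\rho X=1$.

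\section{Classical action of the $n$-cusp Wilson loop solutions}

We will show that \emph{$\ep^2\A$ extends holomorphically to a disc around $\ep=0$, and that its expansion is given by (\ref{main}).}

We call a bounded function $f(u,\ep)$, holomorphic in $\ep$, admissible if in each sector
\begin{equation}
f=f_e(u_2,\ep)+O(\ell_0^{-\delta}),\qquad f_e=f_\pm(\ep)+O(e^{-\delta|u_2|})\quad(u_2\to\pm\infty),
\end{equation}
uniformly in $\ep$. We refer to $f_e$ as the edge limit and to $f_\pm$ as the cusp values. By Cauchy's estimates the Taylor coefficients and Taylor remainders in $\ep$ of an admissible function are admissible. For $\mathrm{Re}\,\ep<0$ we define $\av{f}=\int\ell_0^{\,\ep}f\,dA_0$. By (\ref{das}) and (\ref{qas}) the on-shell $F$ is admissible, and we have $\A=\av{F}$ and $\A_0=\av{1}$.

We cut $\Sigma$ along the diagonals of the sectors into a compact part and $n$ wedges $u_1>h(u_2)$, where $h(v)-|v|$ is constant near $v=+\infty$ and near $v=-\infty$. On a wedge we replace the integrand by its edge limit. The error is $O(\ell_0^{\mathrm{Re}\,\ep-\delta})$, and its integral is holomorphic near $\ep=0$. After the $u_1$ integration we are left with
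\begin{equation}
-\frac1\ep\int_{-\infty}^\infty dv\;e^{\ep h(v)}\cosh^\ep v\;f_e(v,\ep).
\end{equation}
At large $|v|$ the integrand is a multiple of $e^{2\ep|v|}(f_\pm+O(e^{-\delta|v|}))$. Therefore $\av{f}$ is meromorphic near $\ep=0$ with at most a double pole, and with at most a simple pole if the cusp values vanish. In particular $\ep^2\A$ is holomorphic and $\A_0=n/\ep^2+O(1/\ep)$.

Suppose that $f$ is independent of $\ep$, has zero cusp values, and has the same edge limit in all sectors. Then the limit
\begin{equation}
\mathrm{FP}[f]=\lim_{R\to\infty}\Big(\int_{\ell_0<e^R}f\,dA_0-nR\int f_e\,dv\Big)
\end{equation}
exists and is approached exponentially. From $\av{f}=-\ep\int dR\,e^{\ep R}\int_{\ell_0<e^R}f\,dA_0$ we get
\begin{equation}
\av{f}=-\frac n\ep\int f_e\,dv+\mathrm{FP}[f]+O(\ep).
\label{fp}\end{equation}

To first order the solution is $q=\ep(\chi,\xi)+O(\ep^2)$, where $\chi$ and $\xi$ are the bounded solutions of
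\begin{equation}
(-\nabla^2+2+2k^2)\chi=\nu,\qquad (-\nabla^2+2)\xi=-\eta .
\label{lin}\end{equation}
The edge limit of $\xi$ is zero. That of $\chi$ solves $-\chi_e''+4\chi_e=\nu_e$ with $\nu_e=\tanh v$, and it is
\begin{equation}
\chi_e=\tfrac12\big[\sinh2v\,\log(2\cosh v)-v\cosh2v\big],\qquad \chi_e(\pm\infty)=\pm\tfrac14 .
\end{equation}

The next step extends the stationarity argument of \cite{AM} by two orders. We take the trial configuration
\begin{equation}
\hat q=(4\phi_c\chi,\;\ep\xi),\qquad 4\phi_c=\ep-\tfrac12\ep^2+\cdots .
\end{equation}
The difference $\hat q-q$ is $O(\ep^2)$ and has zero cusp values. We expand $F(\hat q)$ around $q$. The linear term drops out of $\av{F(\hat q)}$ by (\ref{EL}), because there are no boundary terms for $\mathrm{Re}\,\ep<0$. The remainder is $\ep^4$ times an admissible function with zero cusp values, and it contributes $O(\ep^3)$.

Since both cusp values of $F(\hat q)$ are exactly $F_c$, we can write $F(\hat q)-F_c=\ep^2f_2+\ep^3f_3+O(\ep^4)$, where every term has zero cusp values. Thus
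\begin{equation}
\A=F_c\,\A_0+\ep^2\av{f_2}+\ep^3\av{f_3}+O(\ep^3).
\label{sum}\end{equation}
From (\ref{exp}) and (\ref{lin}) we find
\begin{align}
f_2&=\tfrac12\big(\nu\chi+\eta\xi-\tfrac14\big)-\tfrac12\nabla\cdot(\chi\nabla\chi-\xi\nabla\xi),\nonumber\\
(f_3)_e&=\tfrac12(\chi_e\chi_e')'+\tfrac1{16}-\tfrac12(1+\nu_e^2)\chi_e^2 .
\end{align}
The cubic term of $J$ does not contribute to $(f_3)_e$, because $K_{22}=0$ in the edge limit. The divergence in $f_2$ is integrated by parts with $\av{\nabla\cdot U}=-\ep\av{\kappa\cdot U}$. Then (\ref{fp}) gives
\begin{align}
\av{f_2}&=-\frac{nI_1}{2\ep}+W-\frac n2\int\nu_e\chi_e\chi_e'\,dv+O(\ep),\nonumber\\
\ep\av{f_3}&=-n\int\Big[\frac1{16}-\frac12(1+\nu_e^2)\chi_e^2\Big]dv+O(\ep),
\label{two}\end{align}
where $I_1=\int(\nu_e\chi_e-\frac14)dv$ and
\begin{equation}
W=\tfrac12\,\mathrm{FP}\big[\nu\chi+\eta\xi-\tfrac14\big].
\label{W}\end{equation}
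We use $\int\nu_e\chi_e\chi_e'\,dv=-\frac12\int(1-\nu_e^2)(\chi_e^2-\frac1{16})dv$ and $\int(1-\nu_e^2)dv=2$. The two integral terms of (\ref{two}) then add up to
\begin{equation}
\frac n4\Big(I_2-\frac14\Big),\qquad I_2=\int(3+\nu_e^2)\Big(\chi_e^2-\frac1{16}\Big)dv .
\end{equation}

To compute $I_1$ and $I_2$ we set $x=(1+\tanh v)/2$, $\bar x=1-x$, $U=-(x/\bar x)\log x$ and $\bar U=U(\bar x)$. Then
\[
\chi_e=\tfrac14(U-\bar U),\qquad dv=\frac{dx}{2x\bar x},\qquad \nu_e=x-\bar x,\qquad 3+\nu_e^2=4-4x\bar x .
\]
Expanding in powers of $\bar x$ and integrating term by term we obtain
\begin{gather}
\int_0^1\frac{(x-\bar x)U-x}{x\bar x}\,dx=1-2\zeta_2,\qquad
\int_0^1\frac{U^2-x}{x\bar x}\,dx=\frac32-\zeta_2,\qquad
\int_0^1\frac{U\bar U}{x\bar x}\,dx=2\zeta_3,\nonumber\\
\int_0^1U^2dx=2+2\zeta_2-4\zeta_3,\qquad \int_0^1U\bar U\,dx=2-\zeta_2 .
\end{gather}
With the symmetry $x\leftrightarrow\bar x$ these give
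\begin{align}
I_1&=\tfrac14(1-2\zeta_2),\nonumber\\
I_2&=\tfrac14\big(\tfrac32-\zeta_2-2\zeta_3\big)-\tfrac14(3\zeta_2-4\zeta_3)+\tfrac18
=\tfrac12-\zeta_2+\tfrac12\zeta_3 .
\end{align}
The substitution into (\ref{sum}) proves (\ref{main}).

At order $\ep^0$ the formula says that $\A-\A_0\to n/8$, which for $n=4$ proves the constant $1/2$ of \cite{AM}. For the quadrilateral, (\ref{naive}) gives $\A_0=4/\ep^2+(2/\ep)\log[(1-b^2)/16a^2]+O(1)$, so that
\begin{equation}
\A=\A_0+\frac12+\ep\Big[\frac{\pi^2}{6}-\frac34+\frac14\log\frac{1-b^2}{16a^2}\Big]+O(\ep^2).
\label{four}\end{equation}
In this case the $\ep^2$ term is an explicit integral as well. In (\ref{W}) we insert
\begin{equation}
\chi=\frac1{2\pi}K_0(2|u|)*\nu,\qquad \xi=-\frac1{2\pi}K_0(\sqrt2|u|)*\eta,
\end{equation}
where $K_0$ is the modified Bessel function, $*$ is the convolution on $\mathbb{R}^2$, and $\nu=\pa_1\pa_2\ell_0/\ell_0$ and $\eta$ are read off from (\ref{AB}).

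\section{Regge limit of the 4-cusp Wilson loop solution}

We fix $-\ep_0<\ep<0$ and $t<0$, and let $s\to-\infty$. We will show that
\begin{equation}
\A=\Lambda\log\frac st+O(1),
\label{reg}\end{equation}
where $\Lambda$ is given by (\ref{Lam}) with $L=2\pi\sqrt{-t}$.

By scaling we may take $A=1$ in (\ref{AB}), so that $s/t=1/B^2$. We use the coordinates $x=u_1+u_2$ and $w=u_1-u_2$. The limiting data at $B=0$ belong to the first class of section 3 and depend only on $x$. By uniqueness the same is true of their solution $q_0$.

We first identify $q_0$ with (\ref{par}). Since $\ell(P_{(+,-)})=\ell(P_{(-,+)})=0$, the scalar products of $Z$ with these two vectors are light-cone coordinates divided by $r$. Up to a Poincare transformation we have
\begin{equation}
\frac{y_0\pm y_1}{r}=T\,e^{\pm w},\qquad T(x)=\frac{1}{\sqrt2}\cosh\psi\,(\cos\phi-\sin\phi).
\end{equation}
Hence $w$ is the rapidity, $T=\tau/r$, and the metric $G$ is diagonal in $(x,w)$ with $G_{ww}=T^2$.

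With respect to $G$ the string equations are $\nabla\cdot(r^{-2-\ep}\nabla y^\mu)=0$ and $\nabla^2r=(2+\ep)(|\nabla r|^2/r-r)$. They imply
\begin{equation}
\mathcal{D}\,\frac{y^\mu}{r}=(2+\ep)\frac{y^\mu}{r},\qquad \mathcal{D}=r^\ep\,\nabla\cdot r^{-\ep}\nabla .
\end{equation}
Applied to $Te^w$ this gives
\begin{equation}
\mathcal{D}T=(2+\ep)T-\frac1T .
\end{equation}
On functions of $x$ the operator $\mathcal{D}$ is elliptic with bounded coefficients, and $T$ stays near $1/\sqrt2$. The right hand side is strictly increasing in $T$. Along a sequence approaching the supremum of $T$, with $T'\to0$ and $\limsup T''\le0$, we find $\sup T^2\le1/(2+\ep)$. The infimum gives the opposite inequality. Thus $r=\sqrt{2+\ep}\,\tau$.

The generating curve is therefore a geodesic of (\ref{plane}). It joins the cusps $P_{(+,+)}$ and $P_{(-,-)}$, which are at the distance $L$, so the surface is (\ref{par}). Since $d^2u=\frac12dx\,dw$, its Lagrangian $F_0(x)$ obeys
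\begin{equation}
\frac12\int dx\,\cosh^\ep x\;F_0(x)=\Lambda .
\label{F0}\end{equation}

For $0<B\le1$ the data differ from those at $B=0$ by $O(\min(1,B\cosh w))$, together with their derivatives. We apply (\ref{cmp}) with $\tilde q=q_0$ and $\Omega=(B\cosh w)^\delta$. In the region $|w|<\log(1/B)$ it gives
\begin{equation}
|\ell_0^{\,\ep}F-\cosh^\ep x\;F_0|\le C\cosh^\ep x\;(B\cosh w)^\delta ,
\end{equation}
and the integral of the right hand side over this region is bounded uniformly in $B$. In the complementary region we put $w'=|w|-\log(1/B)>0$. There the integrand is at most $C(\cosh x+\frac12e^{w'})^\ep$, whose integral is also finite. The first region has the width $2\log(1/B)=\log(s/t)$, so (\ref{F0}) proves (\ref{reg}).

The factor $e^{iS}$ in the amplitude thus behaves as $(s/t)^{\omega(t)}$ with $\omega=-\sqrt{\la_dc_d}\,\Lambda/2\pi$, that is,
\begin{equation}
\omega(t)=\frac{\sqrt\la}{2\pi\ep}\Big(\frac{2e^{\gamma}\mu^2}{-t}\Big)^{\ep/2}\sqrt{\Gamma(2+\ep)}\;
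\frac{(1+\ep)^{(1+\ep)/2}}{(1+\ep/2)^{1+\ep/2}}
\left[\frac{\sqrt\pi\,\Gamma\big(\frac{2+\ep}{2+2\ep}\big)}{\Gamma\big(\frac1{2+2\ep}\big)}\right]^{1+\ep}.
\label{traj}\end{equation}
Its expansion is
\begin{equation}
\omega(t)=\frac{\sqrt\la}{2\pi\ep}\Big(\frac{\mu^2}{-2t}\Big)^{\ep/2}\exp\Big[\frac\ep2-\frac{\ep^2}{8}+O(\ep^3)\Big].
\end{equation}
The pole and the finite part agree with the strong coupling trajectory of \cite{NS}.

The result also provides a check on section 4. The coefficient of $\log(s/t)$ in $\A_0$ at $A=1$ is $\Lambda_0=\frac12\int\cosh^\ep x\,dx$, and (\ref{Lam}) gives
\begin{equation}
\Lambda-F_c\Lambda_0=-\frac{\pi^2}{24}\,\ep^2+O(\ep^3).
\end{equation}
According to (\ref{main}) this should be $\ep^2$ times the contribution to $W$ per unit rapidity at $B=0$. There $\nu\chi=1/4$ and $\eta=\sqrt2/\cosh x$, and a Fourier transformation of (\ref{lin}) gives
\begin{equation}
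\frac14\int\eta\,\xi\,dx=-\frac\pi8\int_{-\infty}^\infty\frac{dk}{(1+k^2)\cosh^2(\pi k/2)}=-\frac{\pi^2}{24},
\end{equation}
as required.

\section{Conclusions}

We have constructed Wilson loop surfaces that solve the Nambu-Goto equations of the dimensionally regularized background itself. Two of the 2-cusp surfaces of \cite{Ry} have closed-form extensions to all $\ep>-1$, built from the single function (\ref{prof}). Every 4-cusp surface with $s,t<0$, and every $n$-cusp surface in an $AdS_3$ subspace whose boundary lies at finite $y$, extends to an exact solution with a convergent expansion in $\ep$. The zigzag solution describes its edges, and the parallel solution describes the Regge limit for $n=4$.

The action on these solutions has a convergent Laurent series. Through order $\ep$ it is obtained from the action on the undeformed surface by the universal factor $F_c$ and a universal constant per edge. At order $\ep^2$ the interior of the worldsheet enters through $W$, which we have given as an integral and have not reduced to known functions. The coefficient of $\log(s/t)$ in the Regge limit has been obtained to all orders.

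Our construction has three limitations. Uniqueness is proved only near the undeformed surface. Polygons with $n>4$ outside an $AdS_3$ subspace are not covered. The radius $\ep_0$ is not explicit, so we have not shown that the 4-cusp solution reaches $\ep=-1/2$, which is the five-dimensional problem raised in \cite{AM}. The 2-cusp solutions do exist there, with $p$ a cycloid and $X=\pi/2$, and it is natural to conjecture that (\ref{traj}) holds in the whole range $-1<\ep<0$.

\begin{thebibliography}{99}
\bibitem{Mal} J. Maldacena, Adv. Theor. Math. Phys. 2 (1998) 231, hep-th/9711200.
\bibitem{RYM} S.-J. Rey and J.-T. Yee, Eur. Phys. J. C22 (2001) 379, hep-th/9803001; J. Maldacena, Phys. Rev. Lett. 80 (1998) 4859, hep-th/9803002.
\bibitem{AM} L.F. Alday and J. Maldacena, ``Gluon scattering amplitudes at strong coupling,'' JHEP 06 (2007) 064, arXiv:0705.0303.
\bibitem{MK} M. Kruczenski, JHEP 12 (2002) 024, hep-th/0210115.
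\bibitem{Ry} S. Ryang, ``Conformal SO(2,4) transformations of the one-cusp Wilson loop surface,'' Phys. Lett. B659 (2008) 894, arXiv:0710.1673.
\bibitem{AM2} L.F. Alday and J. Maldacena, ``Null polygonal Wilson loops and minimal surfaces in Anti-de-Sitter space,'' arXiv:0904.0663.
\bibitem{Ta} A. Tamburelli, ``Polynomial quadratic differentials on the complex plane and light-like polygons in the Einstein Universe,'' arXiv:1712.03767, Theorems B and C and section 3.
\bibitem{EB} E.I. Buchbinder, ``Infrared limit of gluon amplitudes at strong coupling,'' arXiv:0706.2015.
\bibitem{Po} A. Popolitov, ``On coincidence of Alday-Maldacena-regularized $\sigma$-model and Nambu-Goto areas of minimal surfaces,'' arXiv:0710.2073.
\bibitem{KRT} M. Kruczenski, R. Roiban, A. Tirziu and A.A. Tseytlin, ``Strong-coupling expansion of cusp anomaly and gluon amplitudes from quantum open strings in $AdS_5\times S^5$,'' arXiv:0707.4254.
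\bibitem{DKS} J.M. Drummond, G.P. Korchemsky and E. Sokatchev, Nucl. Phys. B795 (2008) 385, arXiv:0707.0243.
\bibitem{NS} S.G. Naculich and H.J. Schnitzer, ``Regge behavior of gluon scattering amplitudes in $\mathcal{N}=4$ SYM theory,'' arXiv:0708.3069.
\bibitem{BISY} A. Brandhuber, N. Itzhaki, J. Sonnenschein and S. Yankielowicz, JHEP 06 (1998) 001, hep-th/9803263.
\bibitem{DW} D. Dumas and M. Wolf, ``Polynomial cubic differentials and convex polygons in the projective plane,'' Geom. Funct. Anal. 25 (2015) 1734.
\bibitem{Ea} M.S.P. Eastham, \emph{The Asymptotic Solution of Linear Differential Systems}, Clarendon Press, 1989, chapter 1.
\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\end{thebibliography}

\end{document}
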